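\documentclass[a4paper]{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\w}[1]{\texttt{#1}}
\numberwithin{equation}{section}

\title{Simplicial spaces, bialgebras and the $3$-Segal condition}
\author{Claude}
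\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $2$-Segal condition on a simplicial object describes algebras in the $\infty$-category of spans. It belongs to a hierarchy of $d$-Segal conditions introduced by Dyckerhoff--Kapranov, whose higher members have so far been interpreted only through lax structures.

We show that the next member describes \emph{bialgebras}. In any $\infty$-category having finite limits, $3$-Segal objects with trivial $0$- and $1$-simplices are equivalent to connected, homotopy coherent bialgebras in spans. The upper and lower $3$-Segal conditions correspond to the two halves of the compatibility between product and coproduct which underlie Green's theorem. We also show that $k$ compatible structures, alternately algebras and coalgebras, give a $(k+1)$-Segal object, and that for $k=3$ this construction is no longer surjective.
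\end{abstract}

\tableofcontents

\section{Introduction}

Let $\cC$ be an $\infty$-category having finite limits. The $2$-simplices of a simplicial object $Y$ in $\cC$ form a span $Y_1\times Y_1\leftarrow Y_2\to Y_1$, and hence a product on $Y_1$ in the $\infty$-category $\Span(\cC)$. This product is the common source of Hall algebras and incidence algebras \cite{DK,GKT}. Penney \cite{Pen1} proved that it is always lax associative, and associative exactly when $Y$ is $2$-Segal. Stern \cite{Stern} proved that every algebra in $\Span(\cC)$ arises in this way.

Two questions remain. The $2$-Segal condition is one of a hierarchy of \emph{$d$-Segal conditions}, attached to the $d$-dimensional cyclic polytopes \cite{DK,Pog}, and one would like to know which algebraic structure the next one describes. Secondly, the algebras which motivate the theory usually carry a coproduct as well. Bialgebras were the stated goal of \cite{Pen1,Pen2}, and one would like to know which simplicial objects describe them. In this paper we show that each question answers the other.

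Suppose that $Y$ is \emph{$1$-reduced}, meaning that $Y_0$ and $Y_1$ are terminal. The first interesting object is then $H=Y_2$, with its degenerate base point $\ast$. Besides the unit and counit given by $\ast$, it carries two spans
\begin{equation}\label{mudelta}
\begin{aligned}
\mu&:\quad H\times H\xleftarrow{(d_2,d_0)}\{y\in Y_3\mid d_3y=\ast\}\xrightarrow{\ d_1\ }H,\\
\delta&:\quad H\xleftarrow{\ d_2\ }\{y\in Y_3\mid d_0y=\ast\}\xrightarrow{(d_3,d_1)}H\times H.
\end{aligned}
\end{equation}
By a \emph{bialgebra} in $\Span(\cC)$ we mean a coalgebra object in the symmetric monoidal $\infty$-category of algebra objects, so that all higher coherences are included. It is \emph{connected} if its unit and counit are spans with terminal apex. Our main result is the following.

\begin{thmintro}\label{Main}
The space of $1$-reduced $3$-Segal objects in $\cC$ is equivalent to the space of connected bialgebras in $\Span(\cC)$. The bialgebra corresponding to $Y$ is $Y_2$, with product $\mu$ and coproduct $\delta$, and $Y_3$ is the apex of its fusion operator $(\id\times\mu)\circ(\delta\times\id)$.
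\end{thmintro}

The passage from bialgebras to simplicial objects goes through bisimplicial objects. Penney \cite{Pen2} showed that a bisimplicial object $X$ which is $2$-Segal in each variable defines a lax bialgebra. The compatibility between its product and coproduct is a span with apex $X_{2,2}$, whose legs we call the \emph{cross map} and the \emph{frame map}. For the Hall algebra of an abelian category they send a $3\times3$ diagram to its middle row and column, and to its outer rows and columns. We compare them with the Segal conditions on the Artin--Mazur total simplicial object $\Tot X$.

\begin{thmintro}\label{GreenSumm}
Let $X$ be a double $2$-Segal object. Then $\Tot X$ is $4$-Segal. It is upper $3$-Segal if and only if the cross map is an equivalence, and lower $3$-Segal if and only if the frame map is an equivalence.
\end{thmintro}

The sequence of algebras and bialgebras, in dimensions $2$ and $3$, is the beginning of the dimensional ladder proposed by Crane--Frenkel \cite{CF}. One direction of the correspondence continues up the whole ladder, but the other does not. An \emph{alternating $k$-algebra} (Definition \ref{kAlg}) has $k$ compatible operations which are alternately products and coproducts.

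\begin{thmintro}\label{LadderSumm}
The total simplicial object of an alternating $k$-algebra is $(k-1)$-reduced and $(k+1)$-Segal. There is a $2$-reduced $4$-Segal space which does not arise from any alternating $3$-algebra.
\end{thmintro}

To our knowledge there are two earlier algebraic interpretations of the $d$-Segal conditions for $d>2$, due to Gal--Gal \cite{GalGal} and Dyckerhoff \cite{Dyc}. Both attach to a simplicial object a system of higher associators, with one higher span for each simplex, and identify the Segal conditions with the invertibility of these above a given dimension. An $(\infty,\infty)$-category of spans intended for constructions of this kind has recently been given by G\"odicke--Ho--Stern \cite{GHS}. Theorem \ref{Main} differs in being a classification, and the classifying structure lives in the $(\infty,1)$-category $\Span(\cC)$ and makes no reference to polytopes. We do not classify $3$-Segal objects having non-trivial edges, or bialgebras which are not connected.

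The idea of trading a bialgebra for a solution of the pentagon equation is due to Baaj--Skandalis \cite{BS} and Street \cite{Street}. Lack--Street \cite{LS}, building on Szlach\'anyi \cite{Szl}, showed that bimonoids in a braided monoidal $1$-category are the same as solutions equipped with a unit and a counit. Dyckerhoff--Kapranov \cite{DK} related bijective solutions to semi-simplicial $2$-Segal sets. Theorem \ref{Main} may be read as a homotopy coherent counterpart of these results, in which the degeneracy maps supply the unit, the counit and their coherences. An augmented form of $\Tot$ appears in \cite{BOORS}, where its inverse is the total d\'ecalage. That functor has $Y_3$ in bidegree $(1,1)$, where we need $Y_2$. Finding the correct inverse is the main construction of this paper.

\paragraph{Outline.} Section \ref{Sec:horns} restates the higher Segal conditions in terms of horns, which is the form used in all later arguments. Section \ref{Sec:bialg} translates connected bialgebras into bisimplicial objects. This is the only step which relies on the theorems of Stern and G\"odicke. In Section \ref{Sec:tot} we study $\Tot$ and prove Theorems \ref{GreenSumm} and \ref{LadderSumm}. In Section \ref{Sec:inverse} we construct the inverse functor and prove Theorem \ref{Main}.

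\paragraph{Notational conventions and simplicial preliminaries.} We use the language of $\infty$-categories \cite{HTT}. The symbol $\cC$ always denotes one having finite limits, and $\cC_{\Delta^k}$ is its $\infty$-category of $k$-fold simplicial objects. The external product of simplicial sets is written $\boxtimes$. The simplex on an ordered set $P$ is $\Delta[P]$, and its faces are identified with their sets of vertices.

A $k$-fold simplicial set $K$ is \emph{finite} if it has finitely many non-degenerate cells. By right Kan extension any $X\in\cC_{\Delta^k}$ can be evaluated on such a $K$, and $K\mapsto X(K)$ takes pushouts along monomorphisms to pullbacks. A map $K\to L$ is an \emph{$X$-equivalence} if $X(L)\to X(K)$ is an equivalence. These maps satisfy two-out-of-three and are closed under retracts.

We say that $L$ is obtained from $K$ by \emph{attaching} a monomorphism $u$ if $K\to L$ is a pushout of $u$. If $u$ is an $X$-equivalence then so is $K\to L$. To see that $L$ is obtained from $K$ by attaching $A\subset\Delta[n]$, it is enough to give a simplex $\Delta[n]\to L$ which takes $A$ into $K$ and takes the other faces bijectively to the non-degenerate simplices of $L$ outside $K$. The same holds with several simplicial directions.

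A simplicial object $Y$ is \emph{$r$-reduced} if $Y_n$ is terminal for $n\leq r$. In that case each $Y(K)$ has a canonical base point $\ast$, over which all fibres are taken. Attaching cells of dimension at most $r$ does not change $Y(K)$, and $Y(K/W)$ is the fibre of $Y(K)\to Y(W)$. A $k$-fold simplicial object $X$ is \emph{reduced} if it is terminal in every multidegree containing a zero. Then $X(K)$ is terminal whenever all non-degenerate cells of $K$ have such multidegrees.

\section{Higher Segal conditions and horns}\label{Sec:horns}

This section collects what we need about the higher Segal conditions. In Section \ref{Sec:review} we express them through generalised horns, and in Section \ref{Sec:unital} we deduce their consequences for degeneracy maps.

\subsection{Review of the $d$-Segal conditions}\label{Sec:review}

Let $\pi=\pi_0\cdots\pi_{d+1}$ be one of the two alternating words of length $d+2$ in the letters \w{+} and \w{-}, and let $r+1$ be the number of letters \w{+}. For $n>d$ let $L^\pi[n]\subset\Delta[n]$ be the union of those faces which are the disjoint union of $r$ pairs $\{i,i+1\}$, of $\{0\}$ if $\pi$ begins with \w{-}, and of $\{n\}$ if $\pi$ ends with \w{-}. By Gale's evenness criterion these are the two extremal triangulations of the $d$-dimensional cyclic polytope on $n+1$ vertices.

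\begin{defn}[\cite{DK,Pog}]
A simplicial object $Y$ is \emph{$\pi$-Segal} if $L^\pi[n]\to\Delta[n]$ is a $Y$-equivalence for all $n>d$. This is the \emph{lower $d$-Segal condition} when $\pi$ ends with \w{+} and the \emph{upper $d$-Segal condition} when it ends with \w{-}. We call $Y$ \emph{$d$-Segal} if both hold.
\end{defn}

For $d=3$ the lower word is \w{+-+-+}, with tetrahedra $\{i,i+1,j,j+1\}$. The upper word is \w{-+-+-}, with tetrahedra $\{0,i,i+1,n\}$. Both conditions are invariant under reversing the order of the vertices.

\begin{defn}
For $S\subset[n]$ the \emph{horn} $\Lambda^S[n]\subset\Delta[n]$ consists of the faces which do not contain $S$. The \emph{word} of $S$ has a \w{+} at each vertex in $S$ and a \w{-} at the others. We speak of a \emph{$\pi$-horn} if $\pi$ occurs in this word as a subword, not necessarily consecutively.
\end{defn}

Criteria of the following kind are familiar, see Feller \cite{Feller} for $d=2$ and Walde \cite{Walde} for a closely related formulation with cubes. We prove the form that we need.

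\begin{lem}\label{Horn}
For $Y\in\cC_\Delta$ the following are equivalent.
\begin{enumerate}
\item $Y$ is $\pi$-Segal.
\item Every $\pi$-horn is a $Y$-equivalence.
\item For each $n>d$ some $\pi$-horn in $\Delta[n]$ is a $Y$-equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
By induction we may fix $n>d$, assume that all $\pi$-horns of smaller dimension are $Y$-equivalences, and compare the three conditions in dimension $n$.

Suppose that $x\notin S$ and that some occurrence of $\pi$ in the word of $S$ avoids $x$. Then $\Lambda^{S\cup x}[n]$ is obtained from $\Lambda^S[n]$ by attaching the $\pi$-horn $\Lambda^S[[n]\setminus x]$, so one of these two horns is a $Y$-equivalence if and only if the other is. The same therefore holds for any two subsets having a common occurrence of $\pi$. If two $(d+2)$-element subsets of $[n]$ differ by moving one element to a vacant neighbouring vertex, then both are occurrences of $\pi$ for a single $S$. Such moves connect all $(d+2)$-element subsets, so (2) and (3) agree in dimension $n$.

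A face $\sigma$ lies outside $L^\pi[n]$ exactly when it has $r+1$ pairwise non-adjacent vertices, not counting $0$ if $\pi$ begins with \w{-} or $n$ if $\pi$ ends with \w{-}. Indeed, if it does not then the counted vertices can be covered from left to right by $r$ pairs, which can be made disjoint since $n>d$. Equivalently, there is a sequence $w_0<\cdots<w_{d+1}$ in $[n]$ with $w_i\in\sigma$ whenever $\pi_i$ is \w{+}.

Choose this sequence greedily, each entry as small as possible, and put $N=\{w_i\mid\pi_i=\w{-}\}$. Adding or removing vertices of $N$ does not change the greedy sequence. The faces outside $L^\pi[n]$ are thus partitioned into blocks $\{\tau\mid\sigma\setminus N\subset\tau\subset\sigma\cup N\}$, and each block is the complement of a $\pi$-horn in $\Delta[\sigma\cup N]$. Removing a vertex from a face can only increase the entries of its greedy sequence. The blocks can therefore be attached in order of decreasing $\sum w_i$, and for equal sums in order of increasing dimension. The last block is the only one of dimension $n$. Hence (1) holds in dimension $n$ if and only if the last horn is a $Y$-equivalence.
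\end{proof}

We shall use two cases of condition (3). An object is $d$-Segal if and only if, for every $n>d$, the horns given by the even vertices and by the odd vertices are $Y$-equivalences. It is $2$-Segal if and only if $\Lambda^{\{1,n\}}[n]$ and $\Lambda^{\{0,n-1\}}[n]$ are $Y$-equivalences for every $n\geq3$.

\subsection{Unitality}\label{Sec:unital}

The next proof is the retract argument of Feller--Garner--Kock--Proulx--Weber \cite{FGKPW}, applied to an arbitrary word.

\begin{lem}\label{Unital}
Let $Y$ be $\pi$-Segal, let $S\subset[n]$ and let $j\notin S$. Suppose that $\pi$ occurs in the word obtained from that of $S$ by replacing the letter at $j$ with \w{-+-}. Let $S'\subset[n+1]$ be the preimage of $S$ under the $j$-th codegeneracy. Then $s_j$ induces an equivalence
\[
Y_n\longrightarrow Y_{n+1}\times_{Y(\Lambda^{S'}[n+1])}Y(\Lambda^S[n]).
\]
\end{lem}
\begin{proof}
Let $P_t$ be obtained from $[n]$ by replacing $j$ with a copy of $[t]$, and let $Z_t$ be the arrow $Y(\Delta[P_t])\to Y(\Lambda^S[P_t])$. Then $Z$ is a simplicial object in the arrow category of $\cC$. Call a morphism there cartesian if it is a pullback square. We must show that $s_0:Z_0\to Z_1$ is cartesian.

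If $x$ is the middle vertex of $[2]\subset P_2$, then $\Lambda^{S\cup x}[P_2]$ is a $\pi$-horn. It is the union of $\Lambda^S[P_2]$ and $\Delta[P_1]$ along $\Lambda^S[P_1]$, so $d_1:Z_2\to Z_1$ is cartesian. Therefore its section $s_1$ is cartesian. Finally, the identities $s_1s_0=s_0s_0$, $d_0s_1=s_0d_0$ and $d_0s_0=\id$ exhibit $s_0:Z_0\to Z_1$ as a retract of $s_1:Z_1\to Z_2$.
\end{proof}

\begin{cor}\label{Unital3}
Let $Y$ be $1$-reduced and $3$-Segal. Then $s_0,s_1,s_2:Y_2\to Y_3$ are, respectively, the fibres of
\[
d_2:Y_3\to Y_2,\qquad(d_0,d_3):Y_3\to Y_2\times Y_2,\qquad d_1:Y_3\to Y_2.
\]
Moreover, the base point $\ast\to Y_2$ is a monomorphism.
\end{cor}
\begin{proof}
Apply Lemma \ref{Unital} with $n=2$ and $(S,j)$ equal to $(\{1\},0)$, $(\{0,2\},1)$ and $(\{1\},2)$. For the last claim we compute the fibre of $(d_0,d_2,d_3):Y_3\to Y_2^3$ in two ways. Using $s_1$, it is the fibre of $d_2s_1=\id$, and so is terminal. Using $s_0$, it is the fibre of $(d_0s_0,d_3s_0)=(\id,\ast)$, which is $\ast\times_{Y_2}\ast$.
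\end{proof}

\section{Bialgebras in the $\infty$-category of spans}\label{Sec:bialg}

Here we describe connected bialgebras by bisimplicial objects. The relevant conditions are introduced in Section \ref{Sec:double} and the comparison is made in Section \ref{Sec:compare}.

\subsection{Crosses and frames}\label{Sec:double}

A bisimplicial object $X$ is \emph{double $2$-Segal} if every $X_{m,\bullet}$ and every $X_{\bullet,n}$ is $2$-Segal. Write $E=\Lambda^{\{1\}}[2]$ for the long edge of $\Delta[2]$ and $I=\Lambda^{\{0,2\}}[2]$ for its spine. Their words are \w{-+-} and \w{+-+}. For $K,L\in\{E,I\}$ there is a map
\begin{equation}\label{fourmaps}
X_{2,2}\longrightarrow X\big(K\boxtimes\Delta[2]\,\cup\,\Delta[2]\boxtimes L\big).
\end{equation}

\begin{defn}
The map in Eq.~\ref{fourmaps} is the \emph{cross map} if $K=L=E$, the \emph{frame map} if $K=L=I$, and an \emph{interchange map} otherwise. A \emph{Green object} is a reduced double $2$-Segal object whose cross and frame maps are equivalences.
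\end{defn}

The target of the cross map is $X_{1,2}\times_{X_{1,1}}X_{2,1}$, the apex of the span which first multiplies and then comultiplies. For reduced $X$ the target of the frame map is $X_{1,2}^2\times_{X_{1,1}^4}X_{2,1}^2$, the apex of the span which comultiplies both factors and then multiplies.

\subsection{Bialgebras as bisimplicial objects}\label{Sec:compare}

A simplicial map $M\to Z$ is \emph{culf} if the long edge induces an equivalence $M_n\to Z_n\times_{Z_1}M_1$ for every $n\geq0$. It is \emph{relatively Segal} if the $n$ short edges induce an equivalence $M_n\to Z_n\times_{Z_1^n}M_1^n$ for every $n\geq0$. A map of $2$-Segal objects is culf as soon as the condition holds for $n=2$ (\cite{GKT} 4.3, applied after the Yoneda embedding).

\begin{thm}[Stern \cite{Stern}, G\"odicke \cite{God} 1.1]\label{SG}
The $\infty$-category $\Alg(\Span(\cC))$ is equivalent to the subcategory of $\Span(\cC_\Delta)$ whose objects are the $2$-Segal objects and whose morphisms are the spans of $2$-Segal objects $Z\left<M\right>Z'$, that is, $Z\leftarrow M\to Z'$, with culf left leg and relatively Segal right leg. The algebra given by $Z$ has product $Z_1\times Z_1\leftarrow Z_2\to Z_1$ and unit $\ast\leftarrow Z_0\to Z_1$.
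\end{thm}

This equivalence comes from restricting diagrams along functors of indexing categories which do not involve $\cC$. It is therefore natural for functors preserving finite limits. The cartesian product makes $\cC$ a commutative monoid with respect to such functors, so the equivalence is symmetric monoidal.

\begin{prop}\label{BialgGreen}
The space of connected bialgebras in $\Span(\cC)$ is equivalent to the space of Green objects in $\cC$. The underlying algebra and coalgebra of $X$ are given by $X_{\bullet,1}$ and $X_{1,\bullet}$.
\end{prop}
\begin{proof}
By Theorem \ref{SG}, a bialgebra is a coalgebra in $\Span(\cC_\Delta)$ whose underlying object, coproduct and counit lie in the subcategory described there. Since $\Span(\cC_\Delta)$ is its own opposite, we can apply the theorem again. A bialgebra is then a bisimplicial object $X$, which is $2$-Segal in the second variable, such that
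\begin{equation}\label{twospans}
X_{\bullet,1}\xleftarrow{d_1}X_{\bullet,2}\longrightarrow X_{\bullet,1}\times X_{\bullet,1}
\quad\text{and}\quad
X_{\bullet,1}\xleftarrow{s_0}X_{\bullet,0}\longrightarrow\ast
\end{equation}
are spans of $2$-Segal objects with culf left legs and relatively Segal right legs. For $n\geq3$ the object $X_{\bullet,n}$ is a limit of copies of $X_{\bullet,1}$ and $X_{\bullet,2}$, so $X$ is double $2$-Segal.

The unit and counit have apexes $X_{0,1}$ and $X_{1,0}$. The conditions on the right legs give $X_{0,2}\simeq X_{0,1}^2$ and $X_{m,0}\simeq X_{1,0}^m$. Hence the bialgebra is connected if and only if $X$ is reduced. In that case the conditions on the first span in degree $2$ say that the cross and frame maps are equivalences.

Conversely, let $X$ be a Green object. The condition on the cross map makes both $d_1:X_{\bullet,2}\to X_{\bullet,1}$ and $d_1:X_{2,\bullet}\to X_{1,\bullet}$ culf. The culf condition in degree $0$ for the latter map is the culf condition in degree $2$ for $s_0:X_{\bullet,0}\to X_{\bullet,1}$. So both left legs in Eq.~\ref{twospans} are culf. The second right leg is an equivalence. The first is relatively Segal in degrees $0$ and $1$ trivially, and in degree $2$ by the condition on the frame map. Higher degrees follow by induction from the decomposition $Z_m\simeq Z_{\{0,1,2\}}\times_{Z_{\{0,2\}}}Z_{\{0,2,\ldots,m\}}$ of its $2$-Segal source and target.
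\end{proof}

\section{Bialgebras define $3$-Segal objects}\label{Sec:tot}

We begin in Section \ref{Sec:total} by decomposing the Segal conditions on a total simplicial object into conditions on its constituents. Theorem \ref{GreenSumm} is deduced in Section \ref{Sec:green} and Theorem \ref{LadderSumm} in Section \ref{Sec:ladder}.

\subsection{The total simplicial object}\label{Sec:total}

The \emph{total d\'ecalage} of a simplicial set $K$ is the $k$-fold simplicial set
\[
(\Dec K)_{n_1,\ldots,n_k}=K([n_1]\star\cdots\star[n_k]).
\]
The non-degenerate cells of $\Dec\Delta[n]$ are the sequences $A=(A_1,\ldots,A_k)$ of non-empty subsets of $[n]$ with $\max A_i\leq\min A_{i+1}$. The maximal cells are
\[
R_p=\Delta[\{p_0,\ldots,p_1\}]\boxtimes\cdots\boxtimes\Delta[\{p_{k-1},\ldots,p_k\}],\qquad 0=p_0\leq p_1\leq\cdots\leq p_k=n.
\]

\begin{defn}[\cite{AM}]
The \emph{total simplicial object} of $X\in\cC_{\Delta^k}$ is $(\Tot X)_n=X(\Dec\Delta[n])$.
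\end{defn}

Since $\Dec$ preserves colimits, $(\Tot X)(K)\simeq X(\Dec K)$ for finite $K$. If $X$ is reduced then only cells with all $|A_i|\geq2$ contribute. Hence $\Tot X$ is $(k-1)$-reduced and $(\Tot X)_k\simeq X_{1,\ldots,1}$. For $k=2$ one also has
\begin{equation}\label{Tot3}
(\Tot X)_3\simeq X_{1,2}\times_{X_{1,1}}X_{2,1},
\end{equation}
where the cells $(01,123)$ and $(012,23)$ are glued along $(01,23)$.

\begin{lem}\label{Blocks}
Let $S\subset[n]$ be the set of even or of odd vertices. Let $u_p$ be the inclusion into $R_p$ given by the pushout product of the $k$ horns associated to the subsets $S\cap[p_{i-1},p_i]$. Then $\Dec\Delta[n]$ is obtained from $\Dec\Lambda^S[n]$ by attaching each $u_p$ once. This can be done in any order for which the number $\nu(p)$ of indices $0<i<k$ with $p_i\in S$ is non-decreasing.
\end{lem}
\begin{proof}
A cell $A$ lies outside $\Dec\Lambda^S[n]$ when $S\subset\bigcup A_i$. For such a cell the interval $[\max A_i,\min A_{i+1}]$ has no element of $S$ in its interior. It is therefore either a single vertex, or contains exactly one vertex not in $S$. Let $p_i(A)$ be the vertex singled out in this way.

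By construction $p(A)=p$ if and only if $A$ lies in $R_p$ and $A_i\supset S\cap[p_{i-1},p_i]$ for all $i$. These are precisely the cells of $R_p$ outside the source of $u_p$. If $A$ is any cell of $R_p$ outside $\Dec\Lambda^S[n]$, then $p_i(A)=p_i$ unless $p_i\in S$ and $p_i(A)\notin S$. So either $p(A)=p$ or $\nu(p(A))<\nu(p)$, and the source of $u_p$ is already present when $u_p$ is attached.
\end{proof}

The $2$-Segal condition is preserved by limits. Thus if $X$ is $2$-Segal in its $i$-th variable, the pushout product of a $2$-Segal horn in that variable with any finite inclusion in the others is an $X$-equivalence. In particular,
\begin{equation}\label{longside}
u_p\text{ is an $X$-equivalence whenever }p_i-p_{i-1}\geq3.
\end{equation}

\subsection{Green's compatibility and the $3$-Segal condition}\label{Sec:green}

\begin{proof}[Proof of Theorem \ref{GreenSumm}]
We take $k=2$ and write $p$ for $p_1$. For $n\geq5$ every $u_p$ is an $X$-equivalence by Eq.~\ref{longside}. By Lemmas \ref{Horn} and \ref{Blocks}, $\Tot X$ is $4$-Segal, and the $3$-Segal conditions need only be tested for $n=4$. There, $u_p$ is an $X$-equivalence for $p\neq2$. For $S=\{1,3\}$ the inclusion $u_2$ induces the cross map, and for $S=\{0,2,4\}$ it induces the frame map. This proves that the stated conditions are sufficient.

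For necessity consider the retraction
\[
\kappa:\Dec\Delta[4]\to R_2,\qquad(a,b)\mapsto(\min(a,2),\max(b,2)).
\]
If $S=\{1,3\}$, then $\kappa$ takes $\Dec\Lambda^S[4]$ into the source of $u_2$. So $u_2$ is a retract of $\Dec\Lambda^S[4]\to\Dec\Delta[4]$, which is an $X$-equivalence when $\Tot X$ is upper $3$-Segal.

If $S=\{0,2,4\}$, we may attach $u_2$ last, to a subcomplex $Z$. When $\Tot X$ is lower $3$-Segal, $Z\to\Dec\Delta[4]$ is an $X$-equivalence by two-out-of-three. Suppose that $\kappa(A_1,A_2)$ is outside the source of $u_2$. Then $\max A_1\geq2\geq\min A_2$, so that $(A_1,A_2)$ lies in $R_2$ and is fixed by $\kappa$. In particular it is not in $Z$. Hence $u_2$ is a retract of $Z\to\Dec\Delta[4]$.
\end{proof}

\begin{exam}
Let $Z$ be a $2$-Segal space with a monoid structure, and put $X_{m,n}=Z_n^m$. Its total space is the classifying space $\overline WZ$, with $n$-simplices $Z_{n-1}\times\cdots\times Z_0$. The frame map is always an equivalence, and the cross map is one exactly when the product $Z\times Z\to Z$ is culf. So the classifying space of any monoidal decomposition space in the sense of \cite{GKT} is $3$-Segal. This includes those underlying the Connes--Kreimer Hopf algebra of forests and the chromatic Hopf algebra of graphs.
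\end{exam}

\begin{exam}
Let $X_{m,n}$ be the set of isomorphism classes of finite sets with two linear orders, the first cut into $m$ possibly empty intervals and the second into $n$. Inner faces merge intervals and outer faces discard them. This is a Green object, which is Segal in neither variable. It gives a $3$-Segal set whose $2$-simplices are the permutations, and the associated bialgebra linearises to that of Malvenuto--Reutenauer.
\end{exam}

\begin{exam}
Let $X$ be the space of objects of the iterated Waldhausen construction $S_\bullet S_\bullet\mathcal A$ of a non-zero abelian category, which is double $2$-Segal \cite{Pen2}. A $3\times3$ diagram is determined by its central object and two subobjects, so $\Tot X$ is upper $3$-Segal. The groupoid of extensions of $D$ by $A$ occurs as a fibre of the frame map, and has non-trivial automorphisms when $A=D\neq0$. So $\Tot X$ is not lower $3$-Segal. Green's theorem \cite{Green} for hereditary categories computes the cardinalities of the fibres of the frame map, and these account for the twist in the Hall bialgebra.
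\end{exam}

\subsection{Higher rungs of the ladder}\label{Sec:ladder}

\begin{defn}\label{kAlg}
An \emph{alternating $k$-algebra} is a reduced $X\in\cC_{\Delta^k}$ which is $2$-Segal in each variable and has the following property. For all $i<j$, and all values of the other indices, the bisimplicial object in the $i$-th and $j$-th variables has invertible cross and frame maps if $j-i$ is odd, and invertible interchange maps if $j-i$ is even.
\end{defn}

One should think of the odd variables as products and the even ones as coproducts. A product and a coproduct satisfy the bialgebra law, and two operations of the same kind satisfy the interchange law. For $k=2$ these are the Green objects.

\begin{proof}[Proof of Theorem \ref{LadderSumm}]
By Lemmas \ref{Horn} and \ref{Blocks}, the first claim follows if each $u_p$ is an $X$-equivalence for $n\geq k+2$. Put $n_i=p_i-p_{i-1}$. If some $n_i=0$ this holds because $X$ is reduced, and if some $n_i\geq3$ it is Eq.~\ref{longside}. Otherwise at least two of the $n_i$ equal $2$. Choose $i<j$ with $n_i=n_j=2$ and with $n_l=1$ for $i<l<j$. The $i$-th and $j$-th horns are each $E$ or $I$. Since $p_{j-1}-p_i=j-i-1$, they agree exactly when $j-i$ is odd. Their pushout product is an $X$-equivalence for all values of the other variables, and hence so is $u_p$.

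For the second claim, let $X$ be an alternating $3$-algebra in spaces and $y\in(\Tot X)_4$. The cell $(012,23,34)$ gives a point $x\in X_{2,1,1}$, with long edge $d_1y$ and with $d_0y$ among its short edges. The map $d_1:X_{2,\bullet,1}\to X_{1,\bullet,1}$ is culf. In degree $0$ this says that $d_1:X_{2,1,1}\to X_{1,1,1}$ has trivial fibre. So
\begin{equation}\label{obstruction}
d_1y\simeq\ast\quad\text{implies}\quad d_0y\simeq\ast.
\end{equation}

Now let $G_n$ be the set of partitions of the cyclically ordered set $[n]$ into four non-empty arcs. Equivalently, it is the set of $4$-element subsets of the $n+1$ cyclic gaps. For a set $G$ write $F(G)$ for the groupoid of finite sets over $G$, and put $Y_n=F(G_n)$. A simplicial operator pulls back each partition, and discards an element if one of its arcs becomes empty. Then $Y$ is $2$-reduced, and the single element labelled by $\{4,0\},\{1\},\{2\},\{3\}$ violates Eq.~\ref{obstruction}.

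It remains to show that $Y$ is $4$-Segal. By Lemma \ref{Horn} it suffices that, for $n\geq5$ and $S=\{1,3,5\}$ or $\{0,2,4\}$, the cube $T\mapsto Y_{[n]\setminus T}$, $T\subset S$, is cartesian. Each $s\in S$ is adjacent to two gaps, which are merged when $s$ is deleted, and these three pairs are disjoint. Sort the sets of gaps by the number $c_s\in\{0,1,2\}$ of elements they have in each pair, and by their remaining elements. Since $F$ takes disjoint unions to products, our cube is a product of cubes, one for each sort.

If some $c_s=0$, the corresponding cube is constant in direction $s$. Otherwise two of the $c_s$ equal $1$, because $\sum c_s\leq4$. The two faces in those directions are then obtained by applying $F$ to squares of projections from $\{0,1\}\times\{0,1\}\times B$ to $B$, for some finite set $B$. These are pullbacks, which $F$ preserves. In both cases the cube is cartesian.
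\end{proof}

\section{$3$-Segal objects define bialgebras}\label{Sec:inverse}

We now construct the inverse of $\Tot$. In $\Tot X$ a triangle $\{i,j,l\}$ stands for the rectangle $[i,j]\times[j,l]$. This suggests recovering $X_{m,n}$ as the fibre of $Y_{m+n}\to Y_m\times Y_n$, where the two maps restrict to $[0,m]$ and $[m,m+n]$. However, two of the outer face maps of $X$ do not act on these fibres through simplicial operators. In Section \ref{Sec:J} we replace the fibres by a model which is functorial in $[m]$ and $[n]$. We study the resulting bisimplicial object in Section \ref{Sec:Bi} and prove Theorem \ref{Main} in Section \ref{Sec:equiv}.

\subsection{The simplicial sets $J_{m,n}$}\label{Sec:J}

An $r$-simplex of $\Delta[m]\times\Delta[n]$ is a chain $(a_0,b_0)\leq\cdots\leq(a_r,b_r)$. For $i\leq j\leq l$ it determines a possibly empty subset
\[
\rho_{ijl}=(a_i,a_j]\times(b_j,b_l]\subset\mathbb Z^2.
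\]

\begin{defn}
Let $J_{m,n}$ be the quotient of $\Delta[m]\times\Delta[n]$ in which two $r$-simplices are identified when they have the same rectangles $\rho_{ijl}$ for all $i\leq j\leq l$. For $Y\in\cC_\Delta$ put $\Bi(Y)_{m,n}=Y(J_{m,n})$.
\end{defn}

This relation is respected by simplicial operators. It is also respected by monotone maps of $[m]$ and $[n]$, since a non-empty rectangle determines its corners. So $\Bi(Y)$ is a bisimplicial object. The definition is modelled on Verity's lax Gray tensor product of simplices \cite{Verity}.

A \emph{symbol} is an expression $(\alpha;v_1,\ldots,v_h;\beta)$ with $h\geq1$, in which the \emph{inner vertices} $v_i=(a_i,b_i)$ form a strictly increasing chain in $[m]\times[n]$, and $0\leq\alpha<a_1$ and $b_h<\beta\leq n$. It denotes the $(h+1)$-simplex of $J_{m,n}$ represented by $(\alpha,b_1),v_1,\ldots,v_h,(a_h,\beta)$.

\begin{lem}\label{Cells}
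The non-degenerate simplices of $J_{m,n}$ are a single vertex $\ast$ and the symbols. An inner face of a symbol deletes an inner vertex, and is $\ast$ if $h=1$. The first face is a degeneracy of the symbol with $\alpha$ replaced by $a_1$ and with those $v_i$ for which $a_i>a_1$, or is $\ast$ if there are none. The last face is described in the same way, with $\beta$ replaced by $b_h$ and with those $v_i$ for which $b_i<b_h$.
\end{lem}
\begin{proof}
Given a chain, let $s$ be least with $a_s>a_0$ and $t$ greatest with $b_t<b_r$. Unless both exist and $s\leq t$, all rectangles are empty and the simplex is a degeneracy of $\ast$. Otherwise the rectangles do not change when the vertices before $s$ are replaced by $(a_0,b_s)$ and those after $t$ by $(a_t,b_r)$. The simplex is then a degeneracy of a symbol, and this also gives the description of the faces.

For a symbol the rectangles $\rho_{0,j,h+1}=(\alpha,a_j]\times(b_j,\beta]$, $1\leq j\leq h$, are non-empty and distinct, and they determine it. So the symbols are non-degenerate and pairwise different.
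\end{proof}

For $Q\subset[m]\times[n]$ let $J(Q)\subset J_{m,n}$ be the subcomplex consisting of $\ast$ and the symbols whose inner vertices lie in $Q$. The following lemma is the key step.

\begin{lem}\label{Corner}
Let $u=(a,b)\notin Q$. Suppose that $v=(a,b-1)$ and $w=(a+1,b)$ lie in $Q$, and that $Q$ contains no $(a',b)$ with $a'<a$ and no $(a,b')$ with $b'>b$. Then $J(Q\cup u)$ is obtained from $J(Q)$ by attaching \w{+-+-+}-horns.
\end{lem}
\begin{proof}
The new symbols are those containing $u$. By hypothesis, every inner vertex before $u$ is at most $v$ and every one after $u$ is at least $w$. Also, $v$ and $u$ have the same first coordinate, and $u$ and $w$ have the same second coordinate. Hence $v$ and $w$ can be freely inserted into, or deleted from, a new symbol. The new symbols fall into blocks of four, each consisting of a symbol
\[
\sigma=(\alpha;\ldots,v,u,w,\ldots;\beta)
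\]
and its three faces obtained by deleting $v$, $w$ or both. These are the faces of $\sigma$ containing the set $S$ of all its vertices other than $v$ and $w$. The word of $S$ contains \w{+-+-+} at the positions $\alpha,v,u,w,\beta$.

We attach the blocks in order of dimension, and must check that each face $d_s\sigma$ with $s\in S$ is already present. If it no longer has $u$ as an inner vertex then it lies in $J(Q)$. If it does, then by Lemma \ref{Cells} and the equalities of coordinates above it also retains $v$ and $w$. It is then a degeneracy of the top symbol of a block of smaller dimension.
\end{proof}

Let $T_n=J(\{(a,b)\mid a\leq b\})\subset J_{n,n}$. These form a cosimplicial simplicial set, and the diagonal gives cosimplicial maps $\Delta[n]\to T_n$.

\begin{prop}\label{TwoModels}
Let $Y$ be $1$-reduced and lower $3$-Segal.
\begin{enumerate}
\item Restriction to the path $(0,0)<\cdots<(m,0)<\cdots<(m,n)$ is an equivalence
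\[
\Bi(Y)_{m,n}\longrightarrow\fib\big(Y_{m+n}\to Y_{\{0,\ldots,m\}}\times Y_{\{m,\ldots,m+n\}}\big).
\]
It is natural for maps preserving the top element of $[m]$ and the bottom element of $[n]$.
\item The map of simplicial objects $Y(T_\bullet)\to Y$ is an equivalence.
\end{enumerate}
\end{prop}
\begin{proof}
Let $Q$ be the path. The faces of $\Delta[m+n]$ with at least three vertices, of which the first is less than $m$ and the last is greater than $m$, correspond bijectively to the symbols of $J(Q)$. So $J(Q)$ is obtained from $\Delta[m+n]$ by collapsing its edges and its two faces $\{0,\ldots,m\}$ and $\{m,\ldots,m+n\}$ to a point. Hence $Y(J(Q))$ is the stated fibre. Add the remaining points $(a,b)$ to $Q$ one at a time, in order of increasing $b-a$. Each step satisfies the hypotheses of Lemma \ref{Corner}, and so is a $Y$-equivalence by Lemma \ref{Horn}. This proves (1).

For (2) let $Q$ be the diagonal, so that $J(Q)$ is $\Delta[n]$ with its edges collapsed to a point. Add the points with $a<b$ in order of increasing $b-a$ and argue in the same way.
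\end{proof}

\subsection{The bisimplicial object $\Bi(Y)$}\label{Sec:Bi}

\begin{prop}\label{BiSegal}
Let $Y$ be $1$-reduced and $3$-Segal. Then $X=\Bi(Y)$ is reduced and double $2$-Segal, and its cross map is an equivalence.
\end{prop}
\begin{proof}
Since $J_{m,0}$ and $J_{0,n}$ are points, $X$ is reduced.

\emph{Crosses.} Let $0<i<m$ and $0<j<n$. We claim that the square formed by the horizontal face $d_i$ and the vertical face $d_j$ of $X_{m,n}$ is a pullback. The horn $\Lambda^{\{i,m+j\}}[m+n]$ is a \w{-+-+-}-horn, so the faces $d_i$ and $d_{m+j}$ of $Y_{m+n}$ form a pullback square. The union $W$ of the faces $\{0,\ldots,m\}$ and $\{m,\ldots,m+n\}$ is contained in this horn. So $Y(W)$ and its restrictions to the same faces also form a pullback square. By Proposition \ref{TwoModels}(1), the square in question is the fibre of the map between these two. For $m=n=2$ this is the assertion about the cross map.

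\emph{The first row.} The rectangles of a chain in $[m]\times[1]$ do not depend on the first coordinates of its vertices having $b=1$. So the identification $X_{m,1}\simeq\fib(d_{m+1}:Y_{m+1}\to Y_m)$ is natural for all maps of $[m]$. For $m\geq3$ and a two-element subset $S\subset[m]$, write $\Lambda=\Lambda^S[m]$. Then
\[
X(\Lambda\boxtimes\Delta[1])\simeq\fib\big(Y(\Lambda\star\Delta[0])\to Y(\Lambda)\big).
\]
If $S=\{0,2\}$, the union of $\Lambda\star\Delta[0]$ and $\Delta[m]$ along $\Lambda$ is the \w{+-+-+}-horn $\Lambda^{\{0,2,m+1\}}[m+1]$. Thus $Y_{m+1}\simeq Y(\Lambda\star\Delta[0])\times_{Y(\Lambda)}Y_m$, and taking fibres over $Y_m$ gives $X_{m,1}\simeq X(\Lambda\boxtimes\Delta[1])$.

If $S=\{1,3\}$, then $\Lambda\star\Delta[0]$ is a \w{-+-+-}-horn in $\Delta[m+1]$, so $X(\Lambda\boxtimes\Delta[1])$ is the fibre of $Y_{m+1}\to Y_m\to Y(\Lambda)$. It suffices that $Y_m\to Y(\Lambda)$ has terminal fibre. For $m\geq4$ this map is an equivalence by the upper $3$-Segal condition. For $m=3$ the fibre is that of $(d_1,d_3):Y_3\to Y_2\times Y_2$. By Corollary \ref{Unital3} this is the fibre of $d_3s_2=\id$, and so is terminal. By Lemma \ref{Horn}, $X_{\bullet,1}$ is $2$-Segal.

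\emph{The other rows.} For $n\geq2$ the long edge $X_{\bullet,n}\to X_{\bullet,1}$ is a composite of inner vertical faces. By the first step it forms a pullback square with every inner horizontal face. The square for the horn $\Lambda^{\{1,m\}}[m]$ has two parallel sides given by the inner face $d_1$. We therefore have
\[
X_{m,n}\simeq X_{m-1,n}\times_{X_{m-1,1}}X_{m,1}\simeq X_{m-1,n}\times_{X_{m-2,1}}X_{m-1,1}\simeq X_{m-1,n}\times_{X_{m-2,n}}X_{m-1,n},
\]
where the middle equivalence uses that $X_{\bullet,1}$ is $2$-Segal. The same argument applies to $\Lambda^{\{0,m-1\}}[m]$, so $X_{\bullet,n}$ is $2$-Segal.

Finally, reversing the order of the vertices of $Y$ exchanges and reverses the two variables of $\Bi(Y)$. Hence each $X_{m,\bullet}$ is $2$-Segal as well.
\end{proof}

\subsection{The equivalence}\label{Sec:equiv}

There are two natural comparison maps. First, a cell $\Delta[p]\boxtimes\Delta[q]\to\Dec\Delta[n]$ is a pair of maps $a:[p]\to[n]$ and $b:[q]\to[n]$ with $a_p\leq b_0$. The induced map $J_{p,q}\to J_{n,n}$ lands in $T_n$. Passing to the limit over all cells gives a map of simplicial objects
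\[
\epsilon:Y(T_\bullet)\longrightarrow\Tot\Bi(Y).
\]

Secondly, let $P_{m,n}$ be obtained from $\Delta[m]\boxtimes\Delta[n]$ by collapsing to a point all pairs of maps of which one is constant. For reduced $X$ one has $X(P_{m,n})\simeq X_{m,n}$. A $(p,q)$-cell of $\Dec J_{m,n}$ is the class of a chain of length $r=p+q+1$, and we send it to
\[
(a_0,\ldots,a_p;\ b_{p+1},\ldots,b_r)\in P_{m,n}.
\]
This is well defined. Indeed, both sequences are non-constant exactly when $\rho_{0,p,r}$ and $\rho_{0,p+1,r}$ are non-empty, and in that case they can be read off from the rectangles $\rho_{i,p,r}$ and $\rho_{0,p+1,l}$. The maps $\Dec J_{m,n}\to P_{m,n}$ are natural in $[m]$ and $[n]$. For reduced $X$ they induce a map of bisimplicial objects
\[
\eta:X\longrightarrow\Bi(\Tot X).
\]

\begin{thm}\label{Equivalence}
The functors $\Tot$ and $\Bi$ are inverse equivalences between the full subcategory of $\cC_{\Delta^2}$ on the Green objects and the full subcategory of $\cC_\Delta$ on the $1$-reduced $3$-Segal objects.
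\end{thm}
\begin{proof}
By Theorem \ref{GreenSumm}, $\Tot$ takes Green objects to $1$-reduced $3$-Segal objects.

Let $Y$ be $1$-reduced and $3$-Segal. By Proposition \ref{BiSegal} and Theorem \ref{GreenSumm}, $\Tot\Bi(Y)$ is upper $3$-Segal. By Proposition \ref{TwoModels}(2), $\epsilon$ gives a natural map $Y\to\Tot\Bi(Y)$, and by Lemma \ref{SubOne} below it is an equivalence in degrees at most $3$. In an upper $3$-Segal object each higher term is the value on a $3$-dimensional complex, so this map is an equivalence in all degrees. In particular $\Tot\Bi(Y)$ is lower $3$-Segal. Applying Theorem \ref{GreenSumm} once more, the frame map of $\Bi(Y)$ is an equivalence. Thus $\Bi(Y)$ is a Green object.

If $X$ is a Green object, it now follows that $\eta$ is a map of Green objects. By Lemma \ref{SubTwo} below it is an equivalence in bidegrees $(1,1)$, $(2,1)$ and $(1,2)$. It is then an equivalence in bidegree $(2,2)$ by the condition on cross maps, and in all bidegrees by the $2$-Segal conditions.
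\end{proof}

Theorem \ref{Main} follows by combining Theorem \ref{Equivalence} with Proposition \ref{BialgGreen}. The formulae in Eq.~\ref{mudelta} come from the descriptions of $\Bi(Y)_{\bullet,1}$ and $\Bi(Y)_{1,\bullet}$ as fibres of the last and first face maps, and the description of $Y_3$ is Eq.~\ref{Tot3}. It remains to prove the two lemmas.

\begin{lem}\label{SubOne}
If $Y$ is $1$-reduced and $3$-Segal, then $\epsilon$ is an equivalence in degrees at most $3$.
\end{lem}
\begin{proof}
In degrees $0$ and $1$ both sides are terminal, and in degree $2$ we have $T_2\cong J_{1,1}$. The complex $T_3$ is generated by the $4$-simplex
\[
z=(0;(1,1),(1,2),(2,2);3),
\]
whose vertices we label $0,\ldots,4$. By Lemma \ref{Cells},
\[
z_{0123}=s_2z_{012},\qquad z_{1234}=s_0z_{234},\qquad z_{023}=z_{123}=z_{124}=\ast.
\]
The nine symbols of $T_3$ are $z_{012}$, $z_{234}$ and the seven faces of $z$ of dimension at least $2$ containing both $0$ and $4$. So $T_3$ is obtained from $\Delta[4]$ by collapsing the edges to a point and the faces $0123$ and $1234$ onto triangles. It follows that
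\[
Y(T_3)\simeq Y_4\times_{Y_3\times_{Y_2}Y_3}(Y_2\times Y_2),
\]
where $Y_3\times_{Y_2}Y_3$ is formed over the triangle $123$ and receives the map $(s_2,s_0)$.

We now use Corollary \ref{Unital3}. Since $\ast\times_{Y_2}\ast$ is terminal, we may replace $Y_3\times_{Y_2}Y_3$ by $Y_3\times Y_3$ in this formula. Since $s_2$ and $s_0$ are the fibres of $d_1$ and $d_2$, the result is the subobject of $Y_4$ on which the triangles $023$ and $124$ are $\ast$.

By Eq.~\ref{Tot3}, $\epsilon$ is in degree $3$ the restriction to the subcomplex $V\subset T_3$ which is the union of the copy of $J_{1,2}$ generated by $z_{0124}$ and the copy of $J_{2,1}$ generated by $z_{0234}$. This subcomplex is the horn $\Lambda^{\{1,3\}}[4]$ with its edges and its triangles $023$ and $124$ collapsed to a point. So $Y(V)$ is the subobject of $Y(\Lambda^{\{1,3\}}[4])$ on which the same two triangles are $\ast$. As $Y$ is upper $3$-Segal, $Y(T_3)\to Y(V)$ is an equivalence.
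\end{proof}

\begin{lem}\label{SubTwo}
If $X$ is reduced and double $2$-Segal, then $\eta$ is an equivalence in bidegrees $(1,1)$, $(2,1)$ and $(1,2)$.
\end{lem}
\begin{proof}
In bidegree $(1,1)$ it is the identification $X_{1,1}\simeq(\Tot X)_2$. By symmetry it is enough to treat bidegree $(2,1)$. The complex $J_{2,1}$ is $\Delta[3]$ with its edges and its face $012$ collapsed to a point, so by Eq.~\ref{Tot3}
\[
\Bi(\Tot X)_{2,1}\simeq\fib\big(d_2:X_{1,2}\to X_{1,1}\big)\times_{X_{1,1}}X_{2,1}.
\]
Here $d_2$ is a vertical face, and the first factor maps to $X_{1,1}$ by the vertical face $d_0$. Apply Lemma \ref{Unital} to the $2$-Segal object $X_{1,\bullet}$, with $n=1$, $S=\{1\}$ and $j=0$. As $X_{1,0}$ is terminal, it shows that $s_0:X_{1,1}\to X_{1,2}$ is the fibre of $d_2$. Since $d_0s_0=\id$, the projection $\Bi(\Tot X)_{2,1}\to X_{2,1}$ is an equivalence.

This projection is evaluation on the cell $(012,23)$. The map $\Dec J_{2,1}\to P_{2,1}$ sends that cell to the generating cell of $P_{2,1}$. So $\eta$ is a section of the projection, and is therefore an equivalence.
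\end{proof}

\end{document}
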